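\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\va}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Stable Rotating Stars with Large Angular Momentum Are Binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider uniformly rotating self-gravitating fluids of unit mass which are energetically stable at a given angular momentum $J$. The fluid is either a polytropic gas with any exponent $\gamma>4/3$ or a homogeneous liquid, and no symmetry or closeness to a known figure is assumed. We prove that above a critical value of $J$ no stable single body exists: every stable configuration consists of exactly two distant bodies on a nearly Keplerian orbit. For gases we also determine, up to a constant factor, the angular momentum needed for a stable binary with masses $1-m$ and $m$, and we prove that above this level the binary is unique and has two planes of symmetry. When $\gamma\geq 13/9$ and $J$ is large, the stable stars are therefore in one-to-one correspondence with the numbers $m\in(0,1/2]$. The exponent $13/9$ is sharp.
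\end{abstract}

\tableofcontents

\section{Introduction}

An isolated self-gravitating fluid of unit mass, which rotates rigidly about the $x_3$-axis with angular momentum $J>0$, is described by the steady Euler--Poisson system
\begin{equation}\label{EP}
\left\{
\begin{aligned}
&\nabla P=\rho\nabla H\quad\hbox{in}\ \ \R^3,\qquad H:=U_\rho+\tfrac12\omega^2|x'|^2,\\
&\int\rho\,dx=1,\qquad \int x\rho\,dx=0,\qquad \omega I(\rho)=J.
\end{aligned}
\right.
\end{equation}
Here $\rho\geq0$ is the density, $P$ is the pressure, $\omega$ is the angular velocity, $x':=(x_1,x_2,0)$, and
\[
U_\rho(x):=\int\frac{\rho(y)\,dy}{4\pi|x-y|},\qquad
I(\rho):=\int|x'|^2\rho\,dx-\Big|\int x'\rho\,dx\Big|^2
\]
are the gravitational potential and the moment of inertia. We treat the polytropic gas
\begin{equation}\label{poly}
P=\frac{\rho^\gamma}{n+1},\qquad \gamma=1+\frac1n>\frac43,\qquad\hbox{that is,}\ \ 0<n<3,
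\end{equation}
and the homogeneous liquid $\rho=\one_\Omega$, to which we assign the index $n=0$. The values given above to the mass, the gravitational constant and the pressure constant can always be reached by a choice of units. Viscosity lowers the energy and conserves $J$, so the relevant solutions of \eqref{EP} are the local minimizers of
\begin{equation}\label{energy}
E_J(\rho):=\frac1\gamma\int\rho^\gamma dx-\frac12D(\rho)+\frac{J^2}{2I(\rho)},\qquad D(\rho):=\int\rho\,U_\rho\,dx,
\end{equation}
where the first term is absent for the liquid. Such solutions are traditionally called secularly stable. The link between this notion and the viscous dynamics is studied in \cite{Sol,CLW}.

For the liquid, the problem is classical, see \cite{Lich,Lyt,Ch69}. The Maclaurin spheroids and the Jacobi ellipsoids are connected solutions of \eqref{EP} with arbitrarily large $J$, but both families lose their stability as $J$ increases. Poincar\'e \cite{Poi} and Darwin \cite{Dar} proposed that a mass with growing angular momentum ends up as two detached bodies. This is the \emph{fission hypothesis}. The route which they had in mind, through the pear-shaped figures, turned out to be unstable (Lyapunov and Jeans, see \cite{Lyt}). Computations of this kind concern particular branches of solutions, and they do not decide whether some other stable single body exists when $J$ is large.

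For the gas, single rotating stars were constructed by variational methods in \cite{AB,Li}, and by perturbation and continuation in \cite{JM,SW1,SW2}. Chanillo and Li \cite{CL} bounded the diameter of white dwarfs with prescribed angular velocity. McCann \cite{McC} showed that $E_J$ has no global minimizer, and that the Wasserstein distance $W_\infty$ provides a suitable notion of local minimizer. For each mass ratio and all large $J$, he obtained such a local minimizer by confining the mass to two distant balls. Jang and Seok \cite{JS} then studied the asymptotic profiles, uniqueness and orbital stability of McCann's solutions. Recently Chen \cite{Chen} extended the construction to a fixed $J>0$ and a small mass ratio, provided that $\gamma>3/2$. Finally, Moeckel \cite{Moe} proved a conjecture of Scheeres \cite{Sch}, by which three or more disjoint rigid bodies never form a local minimum of the energy.

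In \cite{McC,JS,Chen} the binary structure is imposed from the outset, while \cite{Moe} says nothing about the size or the shape of a body. The static form of the fission hypothesis is the converse question:
\begin{center}
\emph{Is every stable configuration with large angular momentum a binary?}
\end{center}
We know of no earlier answer, either for liquids or for gases. The difficulty is that an arbitrary stable solution obeys no evident compactness. It could a priori be a ring, a long bar, a thin disc with arms, or a pair of stars joined by a filament, and its energy need not be close to that of any known solution.

Before stating the results, we collect the facts on non-rotating stars that will be used. For $0<n<3$, let $\Theta=\Theta(|x|)$ be the radial solution of the Lane--Emden problem
\begin{equation}\label{LE}
-\Delta\Theta=\Theta_+^n\quad\hbox{in}\ \ \R^3,\qquad \int\Theta_+^n\,dx=1,
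\end{equation}
and put $\sigma_*:=\Theta_+^n$. Then $\Theta'(r)<0$ for $r>0$, $\Theta$ vanishes at a finite radius $R_*$, and $\Theta-U_{\sigma_*}$ is constant. Every radial $C^2$ solution of $-\Delta u=u_+^n$ with $u(0)>0$ equals $t^2\Theta(t^{n-1}x)$ for some $t>0$, and has mass $t^{3-n}$ (cf. \cite{Ch39}). Up to translations, $\sigma_*$ is the only minimizer of $E_0$ among densities of unit mass (cf. \cite{AB,LY,McC}). We also need the following case of a theorem of Carrillo, Hittmeir, Volzone and Yao \cite[Theorem 2.2]{CHVY}:
\begin{equation}\label{CHVY}
\begin{gathered}
\hbox{if}\ \ 0\leq\sigma\in L^1\cap L^\infty(\R^3),\ \ \sigma^\gamma\in H^1_{loc}\ \ \hbox{and}\ \ \nabla\sigma^\gamma=(n+1)\sigma\nabla U_\sigma,\\
\hbox{then $\sigma$ is radial and nonincreasing about some point.}
\end{gathered}
\end{equation}

\subsection{Main results}

Let $\mathcal R$ be the set of compactly supported functions $0\leq\rho\in L^\gamma(\R^3)$ of unit mass. For two densities of equal mass, $W_\infty(\rho,\tilde\rho)$ is the least $\delta$ for which they admit a coupling concentrated on $\{|x-y|\leq\delta\}$. Our notion of stability for gases is that of \cite{McC}.

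\begin{defn}\label{def1}
{\em A density $\rho\in\mathcal R$ with $\int x\rho\,dx=0$ is called a stable star with angular momentum $J>0$, if there is $\delta>0$ such that $E_J(\rho)\leq E_J(\tilde\rho)$ for all $\tilde\rho\in\mathcal R$ with $W_\infty(\rho,\tilde\rho)\leq\delta$.}
\end{defn}

For liquids we use the classical condition that the second variation of $E_J$ be nonnegative. Here $\xi$ is the normal displacement of the surface, and $\nu$ is the outer normal.

\begin{defn}\label{def2}
{\em Let $\Omega$ be a bounded open set with $C^2$ boundary, unit volume and centre of mass $0$, and let $\rho=\one_\Omega$ and $\omega=J/I(\rho)$. We call $\Omega$ a stable liquid figure, if $H$ is constant on the boundary of each component $\Omega_i$ of $\Omega$, and if, with $g:=-\partial_\nu H$,
\begin{equation}\label{liq}
\int_{\partial\Omega}g\xi^2dS-D(\xi\,dS)+\omega^2\Big|\int_{\partial\Omega}x'\xi\,dS\Big|^2
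+\frac{\omega^2}{I(\rho)}\Big(\int_{\partial\Omega}|x'|^2\xi\,dS\Big)^2\geq0
\end{equation}
for all $\xi\in C(\partial\Omega)$ having zero integral over each $\partial\Omega_i$.}
\end{defn}

A \emph{stable configuration} means either of these objects, and its \emph{components} are the connected components $K_i$ of $\spt\rho$. We write $\rho_i=\rho\one_{K_i}$, and we denote by $m_i$ and $z_i$ the mass and the centre of mass of $\rho_i$. Up to a constant factor,
\begin{equation}\label{Ri}
R_i:=m_i^{\frac{1-n}{3-n}}
\end{equation}
is the radius of the non-rotating body of mass $m_i$. When there are two components, we set
\[
m_2=m\leq\tfrac12,\qquad m_1=1-m,\qquad \mu:=m_1m_2,\qquad \dd:=z_2-z_1,\qquad d:=|\dd|.
\]
The first theorem answers the question raised above.

\begin{thm}\label{thm1}
Consider a gas with $\gamma>4/3$, or the homogeneous liquid. There are constants $C_0$ and $J_0$, depending only on $n$, with the following properties.
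\begin{enumerate}
\item For every $J>0$, each component of a stable configuration satisfies
\begin{equation}\label{diam}
\diam K_i\leq C_0R_i.
\end{equation}
\item Every stable configuration with $J\geq J_0$ has exactly two components. Moreover,
\begin{equation}\label{kepler}
\frac{d}{R_1+R_2}\to\infty,\qquad 4\pi\omega^2d^3\to1,\qquad \frac{\mu^2d}{4\pi J^2}\to1\qquad\hbox{as}\ \ J\to\infty,
\end{equation}
uniformly over all stable configurations.
\end{enumerate}
\end{thm}

\begin{rem}
The Maclaurin spheroids show that stability cannot be dropped from Theorem \ref{thm1}. The bound of two on the number of components is essentially Moeckel's theorem \cite{Moe}, and we include a short proof in Lemma \ref{lem:two}. The new assertions are \eqref{diam}, the nonexistence of stable single bodies, and \eqref{kepler}. The theorem concerns equilibria only. It does not say that a time-dependent flow actually splits.
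\end{rem}

Once all rapidly rotating stable stars are known to be binaries, one can ask which masses occur, and whether they determine the star. Define
\begin{equation}\label{alpha}
\alpha:=\min\Big\{\frac34,\ \frac{9-4n}{9-3n}\Big\}=\min\Big\{\frac34,\ \frac{9\gamma-13}{9\gamma-12}\Big\}.
\end{equation}

\begin{thm}\label{thm2}
Let $\gamma>4/3$. There are constants $0<c_1<C_1$, depending only on $\gamma$, such that for every $m\in(0,1/2]$ the following holds.
\begin{enumerate}
\item If $0<J\leq c_1m^\alpha$, then no stable star has components of masses $1-m$ and $m$.
\item If $J\geq C_1m^\alpha$, then up to rotations about the $x_3$-axis there is exactly one such stable star. Its components are convex bodies with $C^2$ boundaries. After a rotation, it is even in $x_2$ and in $x_3$, and it is also even in $x_1$ when $m=1/2$.
\end{enumerate}
\end{thm}

\begin{rem}
The two exponents in \eqref{alpha} correspond to Darwin's tidal instability and to the Roche limit, which are discussed for ellipsoidal models in \cite{Ch69,LRS}. For fixed $m$ and large $J$, the existence in Theorem \ref{thm2} is due to McCann \cite{McC}, and the uniqueness of his constrained minimizers is studied in \cite{JS}. Theorem \ref{thm2} gives uniqueness among \emph{all} local minimizers, in a range of $(m,J)$ which is optimal up to a constant factor. We do not classify the range $c_1m^\alpha<J<C_1m^\alpha$, and we do not discuss uniqueness for liquids.
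\end{rem}

{\noindent\em Outline of the Proofs.} The argument has four steps.

The first step shows that each component carries a Schr\"odinger operator $-\Delta-V$ which can be negative on at most four disjoint open sets. The potential $V$ depends only on the density of that component, so this bound is insensitive to the rotation and to the companion.

The second step proves \eqref{diam} for $0\leq n<1$. Around every point of the body we find a ball whose $V$-measure is at least proportional to its radius. A chain of such balls of length $L$ has $V$-measure at least of order $L$, whereas its capacity is $O(L/\log L)$. A long body therefore contains many disjoint unstable regions, however thin or irregular it may be.

The third step proves \eqref{diam} for $1\leq n<3$, where regions of low density contribute little to $V$. Here the first step forces the density to decay away from at most four points. If the rotation is fast on the scale of the body, then the centrifugal term cuts off the tails. If it is slow, then we show that the tidal field is also weak, so the body converges to a Lane--Emden ball. Theorem \ref{thm1} follows from \eqref{diam} and two Pohozaev identities.

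The last step treats uniqueness. We rotate two binaries into a common position, control their orbital parameters by the Pohozaev identity for translations and by the value of $J$, and use the non-degeneracy of $\Theta$. Symmetry is then a consequence of uniqueness. This way of handling a circle of concentration points was used by Guo, Li, Luo and Peng \cite{GLLP} for magnetic Gross--Pitaevskii equations.

Combining the two theorems, we obtain the complete list of stable stars with large angular momentum, together with the threshold for star--planet systems.

\begin{prop}\label{prop3}
If $\gamma\geq13/9$ and $J$ is large, depending only on $\gamma$, then the mass of the lighter component defines a bijection from the set of all stable stars with angular momentum $J$, modulo rotations about the $x_3$-axis, onto $(0,1/2]$. For any fixed $J>0$, a stable star with a component of mass $m$ exists for all small $m$ if $\gamma>13/9$, and for no small $m$ if $4/3<\gamma<13/9$.
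\end{prop}

In particular, the condition $\gamma>3/2$ for existence in \cite{Chen} can be lowered to $\gamma>13/9$, and not below $13/9$.

Section 2 contains the variational identities, the index bound and a compactness lemma. The diameter estimate and Theorem \ref{thm1} are established in Section 3, and Section 4 proves Theorem \ref{thm2} and Proposition \ref{prop3}. Two auxiliary lemmas are deferred to the Appendix. The letters $c,C$ denote positive constants which depend only on $n$ or, in an argument along a sequence, do not depend on the index of the sequence. That index is usually suppressed.

\section{Variational Properties of Stable Configurations}

In this section we derive from Definitions \ref{def1} and \ref{def2} the properties on which the diameter estimate rests. We write $I=I(\rho)$, $\omega=J/I$ and $U_i=U_{\rho_i}$. When $n=0$, the symbol $h^n$ stands for $\one_{\{h>0\}}$.

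\subsection{First and second variations}

We begin with a version of Moeckel's theorem \cite{Moe}.

\begin{lem}\label{lem:two}
A stable configuration has at most two components. If it has two, then
\begin{equation}\label{darwin}
\mu|\dd'|^2<I\leq2\mu|\dd'|^2.
\end{equation}
\end{lem}

\noindent{\bf Proof.}
Suppose that $\spt\rho$ is the union of $k\geq2$ disjoint nonempty compact sets, carrying densities $\rho_j$ with masses $m_j$ and centres $z_j$. Take $f\in\R^k$ with $\sum m_jf_j=0$ and $\sum m_jf_j^2=1$. We claim that
\begin{equation}\label{trace}
0\leq-2\omega^2+\frac{4\omega^2}{I}\Big|\sum_jm_jf_jz_j'\Big|^2.
\end{equation}

For a gas, translate each $\rho_j$ by $tf_je_l$, where $l\in\{1,2,3\}$. This perturbation is small in $W_\infty$. It preserves the centre of mass and the internal and gravitational energy of each piece. The new moment of inertia is $I+2te_l'\cdot\sum m_jf_jz_j+t^2|e_l'|^2$. Now add the second derivatives of $E_J$ at $t=0$ for $l=1,2,3$. The interaction terms cancel because $1/|x|$ is harmonic, and \eqref{trace} remains.

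For a liquid, take $\xi_l=f_j\nu_l$ on the boundary of the $j$-th piece, so that $\xi_l\,dS=-\partial_l\sum f_j\rho_j$. The divergence theorem gives $\sum_l\int g\xi_l^2dS=1-2\omega^2$, and Plancherel's theorem gives $\sum_lD(\xi_l\,dS)=\|\sum f_j\rho_j\|_{L^2}^2=1$. Summing \eqref{liq} over $l$, we again obtain \eqref{trace}.

Let $f$ run through an orthonormal basis, for the weights $m_j$, of the space $\{\sum m_jf_j=0\}$. By \eqref{trace} and Bessel's inequality,
\[
(k-1)I\leq2\sum_jm_j|z_j'|^2<2I.
\]
The last inequality is strict because every piece has a positive moment of inertia about its own centre. Thus $k=2$. A compact set with more than two components splits into three disjoint nonempty compact sets, so the first assertion follows. For $k=2$ we have $\sum m_j|z_j'|^2=\mu|\dd'|^2$, which gives \eqref{darwin}. \qed

\medskip
For gases, the Euler--Lagrange equation in the next lemma goes back to \cite{McC}. We need it with a single multiplier on each component of the support.

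\begin{lem}\label{lem:EL}
For each component $K_i$ there are a constant $\lambda_i$ and an open set $N_i\supset K_i$ such that $h_i:=(H-\lambda_i)_+\one_{N_i}$ is Lipschitz, $\spt h_i=K_i$ and $\rho_i=h_i^n$. If $n>0$, then $U_i,H\in C^2(\R^3)$. Furthermore,
\begin{equation}\label{heq}
-\Delta h_i=h_i^n-2\omega^2\ \ \hbox{in}\ \{h_i>0\},\qquad -\Delta h_i\leq h_i^n\ \ \hbox{in}\ \mathcal D'(\R^3),
\end{equation}
and
\begin{equation}\label{upper}
h_i\leq U_i\leq\frac{Cm_i}{R_i},\qquad |\nabla U_i|\leq\frac{Cm_i}{R_i^2},\qquad 2\omega^2\leq\|\rho_i\|_{L^\infty}\leq\frac{Cm_i}{R_i^3}=Cm_i^{\frac{2n}{3-n}}.
\end{equation}
\end{lem}

\noindent{\bf Proof.}
Consider first a gas. By Lemma \ref{lemA1}, there is a neighbourhood $N_i$ of $K_i$, away from the other component, such that $\rho$ minimizes $E_J$ under all $L^1$-small admissible changes in $N_i$ which preserve the mass. Let $\sigma$ be bounded, zero outside $N_i$, of zero integral, and nonnegative outside $\{\rho>\va\}$ for some $\va>0$. Differentiating $E_J(\rho+t\sigma)$ at $t=0^+$ gives $\int(\rho^{1/n}-H)\sigma\geq0$. Hence $\rho^{1/n}=(H-\lambda_i)_+$ a.e. in $N_i$ for some constant $\lambda_i$. Since $\rho\in L^{4/3}$, we have $U_\rho\in L^{12}$, and so $\rho\in L^{12/n}\subset L^4$ on its compact support. It follows in turn that $H\in C^1$, that $\rho$ is H\"older continuous, and that $U_i,H\in C^2$.

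For a liquid, let $\lambda_i$ be the value of $H$ on $\partial\Omega_i$. Then $-\Delta(H-\lambda_i)=1-2\omega^2$ in $\Omega_i$, and
\[
\sum_i\int_{\Omega_i}(H-\lambda_i)=-\int_\Omega x_3\partial_3U_\rho=\frac1{8\pi}\int_\Omega\int_\Omega\frac{(x_3-y_3)^2}{|x-y|^3}>0.
\]
By the maximum principle, $1-2\omega^2>0$ and $H>\lambda_i$ in $\Omega_i$. Hopf's lemma gives
\begin{equation}\label{hopf}
g>0\quad\hbox{on}\ \ \partial\Omega.
\end{equation}
Since $H\in C^1(\R^3)$, we have $H<\lambda_i$ just outside $K_i=\overline{\Omega_i}$, which provides $N_i$.

In both cases \eqref{heq} follows from Kato's inequality. Thus $h_i-U_i$ is subharmonic and vanishes at infinity, so that
\[
h_i\leq U_i\leq Cm_i^{2/3}\|\rho_i\|_{L^\infty}^{1/3}=Cm_i^{2/3}(\max h_i)^{n/3}.
\]
As $n<3$, this gives $\max h_i\leq Cm_i^{2/(3-n)}=Cm_i/R_i$, and then the bounds on $U_i$ and $\rho_i$. Next, $|\nabla U_i|\leq Cm_i^{1/3}\|\rho_i\|_{L^\infty}^{2/3}$. Finally, Poincar\'e's bound $2\omega^2\leq\|\rho_i\|_{L^\infty}$ is \eqref{heq} at a maximum point of $h_i$. \qed

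\medskip
By Lemma \ref{lem:EL}, $\nabla h_i^{n+1}=(n+1)\rho_i\nabla H$. Integrating this equation and using $\int\rho_i\nabla U_i=0$, we obtain the Pohozaev identity for translations
\begin{equation}\label{force}
\omega^2m_iz_i'=-\int\rho_i\nabla U_j\,dx,\qquad\{i,j\}=\{1,2\},
\end{equation}
when there are two components. Multiplying instead by $x$ and summing over $i$ gives the virial identity $\omega^2I=\frac12D(\rho)-\frac3{n+1}\sum\int h_i^{n+1}$. Since $D(\rho)\leq C$ by \eqref{upper}, we conclude that
\begin{equation}\label{virial}
J^2=\omega^2I^2\leq CI.
\end{equation}

We associate with $K_i$ the measure
\begin{equation}\label{V}
dV:=nh_i^{n-1}\one_{\{h_i>0\}}dx\ \ \hbox{if}\ n>0,\qquad dV:=g^{-1}dS\big|_{\partial\Omega_i}\ \ \hbox{if}\ n=0.
\end{equation}
An open set $G\subset\R^3$ is called \emph{unstable} if some Lipschitz function $\phi$ with compact support in $G$ satisfies $\int|\nabla\phi|^2dx<\int\phi^2dV$. Note that $\phi$ need not vanish on the surface of the body.

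\begin{lem}\label{lem:index}
For each component, there are at most four pairwise disjoint unstable sets.
\end{lem}

\noindent{\bf Proof.}
Suppose that there are five, with test functions $\phi_1,\dots,\phi_5$. For a liquid, put $\tilde V=V$. For a gas, let $\tilde V$ be the restriction of $V$ to $\{h_i>\va\}$, where $\va>0$ is so small that the five strict inequalities hold for $\tilde V$. They then hold for every nonzero linear combination $\phi$ of the $\phi_j$. Choose this combination so that the measure $\sigma=\phi\tilde V$ annihilates the four functions $1,x_1,x_2,|x'|^2$. Since $D(\sigma)=\int|\nabla U_\sigma|^2$, we have
\[
D(\sigma)\geq2\int\phi\,d\sigma-\int|\nabla\phi|^2dx>\int\phi^2d\tilde V.
\]
For a liquid, this contradicts \eqref{liq} with $\xi=\phi/g$ on $\partial\Omega_i$ and $\xi=0$ elsewhere. For a gas, $\rho+t\sigma$ is a competitor for small $|t|$ by Lemma \ref{lemA1}, and $I(\rho+t\sigma)=I$. Therefore
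\[
0\leq\frac{d^2}{dt^2}E_J(\rho+t\sigma)\Big|_{t=0}=\int_{\{h_i>\va\}}\frac{\sigma^2\,dx}{nh_i^{n-1}}-D(\sigma)=\int\phi^2d\tilde V-D(\sigma)<0,
\]
which is impossible. \qed

\subsection{The non-rotating limit}

The inequality $-\Delta h\leq h^n$ and the conclusion of Lemma \ref{lem:index} are invariant under the scaling $h\mapsto t^2h(t^{n-1}\cdot)$. We shall often describe a component in its \emph{natural units} about a point $x_0$, that is, through
\begin{equation}\label{natural}
v(y):=\frac{R_i}{m_i}h_i(x_0+R_iy),\qquad
\Psi(y):=\frac{R_i}{m_i}(H-U_i-\lambda_i)(x_0+R_iy),\qquad
\tilde\omega^2:=\frac{R_i^3}{m_i}\omega^2.
\end{equation}
Then $\int v^n=1$, $v\leq C$, $v=U_{v^n}+\Psi$ on $\spt v$, and \eqref{heq} holds for $v$ with $\tilde\omega$ in place of $\omega$.

\begin{lem}\label{lem:limit}
Let $0<n<3$. Let $v_k\geq0$ be Lipschitz functions with compact support, $S_k$ a component of $\spt v_k$, and $\Psi_k\in C^2(\R^3)$. Put $\sigma_k=v_k^n$ and $u_k=U_{\sigma_k}+\Psi_k$, and assume that
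\begin{enumerate}
\item[(a)] $\sigma_k$ is bounded in $L^1\cap L^\infty$, and $\nabla^2\Psi_k\to0$ locally uniformly;
\item[(b)] $\nabla v_k=\nabla u_k$ in $\{v_k>0\}$, and $v_k=u_k$ on $S_k$;
\item[(c)] $\max_{S_k}v_k=v_k(y_k)\geq c$ for a bounded sequence $y_k\in S_k$.
\end{enumerate}
Then there are $t>0$ and $y_0\in\R^3$ such that, along a subsequence,
\[
u_k\to u:=t^2\Theta\big(t^{n-1}(\cdot-y_0)\big)\ \ \hbox{in}\ C^2_{loc},\qquad v_k\to u_+\ \ \hbox{locally uniformly}.
\]
If $B$ is an open ball containing $\{u\geq0\}$, then for large $k$ we have $S_k=\{u_k\geq0\}\cap B$, and this set is a convex body with $C^2$ boundary.
\end{lem}

\noindent{\bf Proof.}
The potentials $U_{\sigma_k}$ are bounded in $C^1(\R^3)$. Since $u_k(y_k)$ is bounded and $\nabla u_k(y_k)=0$, a subsequence of $\Psi_k$ converges in $C^2_{loc}$ to an affine function, with gradient $b$ say. By (b), the $v_k$ are locally uniformly Lipschitz. Using Schauder estimates, we may thus assume that $v_k\to v\not\equiv0$ locally uniformly, $u_k\to u$ in $C^2_{loc}$, and $y_k$ converges. Put $\sigma=v^n\in L^1\cap L^\infty$. The mass at distance greater than $R$ from a point contributes $O(R^{-2})$ to $\nabla U_{\sigma_k}$ at that point. Hence $\nabla u=\nabla U_\sigma+b$, and
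\[
\nabla v^{n+1}=(n+1)\sigma(\nabla U_\sigma+b).
\]
In particular $v^{n+1}\in W^{1,1}(\R^3)$, and integration gives $b=0$.

By \eqref{CHVY}, $v$ is radial and nonincreasing about a point $y_0$. On the connected set $\{v>0\}$ we have $\nabla v=\nabla u$, and $v=u$ at $\lim y_k$. Since $u=U_\sigma+{\rm const}$ is strictly decreasing in $|y-y_0|$, it follows that $v=u_+$. Therefore $-\Delta u=u_+^n$, and $u$ has the stated form.

As $\Theta'(R_*)<0$, for large $k$ the set $G_k=\{u_k>0\}\cap B$ is a convex domain with $C^2$ boundary, its closure is $\{u_k\geq0\}\cap B$, and $u_k<0$ on $\partial B$. The connected set $S_k\subset\{u_k\geq0\}$ contains $y_k\in G_k$, so $S_k\subset\overline{G_k}$. Moreover, $S_k\cap G_k$ is relatively closed in $G_k$, and it is open because $v_k>0$ there. Thus $S_k=\overline{G_k}$. \qed

\medskip
Lemma \ref{lem:limit} will be used in two ways. It applies to one component in natural units, once we know that $\nabla^2\Psi\to0$. It also applies to the \emph{whole star} whenever $\omega\to0$ and $\max h_i\geq c$. In that case we take $v_k=\sum_jh_j$, $S_k=K_i$ and $\Psi_k=\frac12\omega^2|x'|^2-\lambda_i$, and we move the origin to a maximum point of $h_i$.

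\section{Diameter Estimates}

The aim of this section is to prove \eqref{diam}, from which Theorem \ref{thm1} is deduced in Subsection 3.3. The ranges $0\leq n<1$ and $1\leq n<3$ require different arguments.

\subsection{Liquids and stiff gases}

In this subsection $0\leq n<1$. We fix a component and work in its natural units. Let $K=\spt v$, and let $V$ be the measure \eqref{V} formed with $v$. If $n=0$, we write $\Omega=\{v>0\}$.

\begin{lem}\label{lem:ball}
For every $x\in K$ there is $s\in(0,C]$ such that $V(B_s(x))\geq cs$.
\end{lem}

\noindent{\bf Proof.}
Put $\beta=2/(1-n)$, $B_r=B_r(x)$ and $M(r)=\sup_{B_r}v$. We first check that $M(r)>r^\beta$ for small $r$. This is clear if $v(x)>0$, and for $n=0$ it follows from \eqref{hopf}. If $n>0$ and $v(x)=0$, then near $x$ the function $v$ is the positive part of a $C^2$ function which vanishes at $x$ and has Laplacian $2\tilde\omega^2>0$ there. Taking spherical means, we get $M(r)\geq\tilde\omega^2r^2/4>r^\beta$ for small $r$.

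Since $v\leq C$, there is a largest $r>0$ with $M(r)=r^\beta$. It satisfies
\begin{equation}\label{largest}
r\leq C,\qquad M(s)\leq s^\beta\ \ \hbox{for all}\ s\geq r.
\end{equation}
As $\beta n=\beta-2$, we have $-\Delta v\leq(2r)^{\beta-2}$ in $B_{2r}$. The mean value inequality on the balls $B_{\theta r}(y)$, with $y\in B_r$ and $0<\theta<1$, gives
\[
r^\beta=M(r)\leq\frac{|\{v>0\}\cap B_{2r}|}{|B_{\theta r}|}(2r)^\beta+(\theta r)^2(2r)^{\beta-2}.
\]
Choosing $\theta^2=2^{1-\beta}$, we find that
\begin{equation}\label{density}
|\{v>0\}\cap B_{2r}|\geq cr^3.
\end{equation}
If $n>0$, then $nv^{n-1}\geq n(2r)^{-2}$ on this set, and the lemma holds with $s=2r$.

If $n=0$, let $s\geq2r$ be the smallest radius with $|\Omega\cap B_s|\leq\frac12|B_s|$. Then $s\leq C$ because $|\Omega|=1$. Also $|\Omega\cap B_s|\geq cs^3$, by \eqref{density} if $s=2r$ and by continuity otherwise. The relative isoperimetric inequality shows that $\partial\Omega\cap B_s$ has area at least $cs^2$. Let $\zeta$ be a standard cut-off function, equal to $1$ on $B_s$ and supported in $B_{2s}$. By Green's formula and \eqref{largest},
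\[
\int_{\partial\Omega\cap B_s}g\,dS\leq\int v\Delta\zeta\,dx+\int_\Omega\zeta\,dx\leq Cs^3.
\]
The Cauchy--Schwarz inequality now gives $V(B_s)\geq(cs^2)^2/(Cs^3)$, as required. \qed

\begin{prop}\label{prop:stiff}
The estimate \eqref{diam} holds for $0\leq n<1$.
\end{prop}

\noindent{\bf Proof.}
After a further dilation by a fixed factor, we may assume that the radii in Lemma \ref{lem:ball} are at most $1$. By compactness and Vitali's lemma, there are finitely many disjoint balls $B_{r_j}(y_j)$ with $y_j\in K$, $r_j\leq1$ and $V(B_{r_j}(y_j))\geq cr_j$, whose triples cover $K$. Take $a,b\in K$ with $|a-b|=\diam K$. Since $K$ is connected, some of these balls can be arranged in a chain $j=1,\dots,N$, without repetition, such that
\[
|y_1-a|\leq3,\qquad |y_N-b|\leq3,\qquad |y_{j+1}-y_j|\leq3(r_j+r_{j+1})\leq6.
\]

Let $L\geq2$ be a constant to be fixed, and suppose that $\diam K\geq600L$. Put $t_j=(y_j-a)\cdot(b-a)/|b-a|$. For $k=1,\dots,5$, let $j_k$ be the first index with $t_{j_k}\geq100kL$. Then $t_{j_k}\leq100kL+6$, so the five balls $B_{14L}(y_{j_k})$ are disjoint. We show that each of them is unstable.

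We have $6\sum_{j\geq j_k}r_j\geq t_N-t_{j_k}\geq100L-9$. Hence there is a block of consecutive indices, starting at $j_k$, on which $L\leq\sum r_j\leq L+1$. Let $X$ be the set of the corresponding centres. It lies on a polygonal line of length at most $12L$, and therefore
\begin{equation}\label{tube}
|\{x:\dist(x,X)\leq s\}|\leq CLs^2\qquad\hbox{for}\ \ 1\leq s\leq2L.
\end{equation}
Define
\[
\phi(x)=\min\Big\{1,\ \frac1{\log L}\Big(\log\frac{L}{\dist(x,X)}\Big)_+\Big\}.
\]
This function is supported in $B_{14L}(y_{j_k})$ and equals $1$ on the disjoint balls of the block. Summing \eqref{tube} over dyadic values of $s$, we obtain
\[
\int|\nabla\phi|^2dx\leq\frac{CL}{\log L},\qquad\hbox{whereas}\qquad\int\phi^2dV\geq c\sum r_j\geq cL.
\]
If $L=L(n)$ is large, all five balls are unstable, contrary to Lemma \ref{lem:index}. Thus $\diam K<600L$. \qed

\subsection{Soft gases}

We now assume that $1\leq n<3$, so that $V$ is a bounded function. The use of a Morse index bound to obtain decay follows Bahri and Lions \cite{BL} and Farina \cite{Far}, and the selection of peaks below is the doubling argument of \cite{PQS}. In our situation only a differential inequality holds across the free boundary, and $n=1$ is allowed.

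\begin{lem}\label{lem:peak}
There is $\Lambda=\Lambda(n)$ with the following property. Let $v\geq0$ be Lipschitz with $-\Delta v\leq v^n$, and let $V=nv^{n-1}\one_{\{v>0\}}$. If $v(y)>0$ and $v\leq2v(y)$ in the ball with centre $y$ and radius $\Lambda v(y)^{(1-n)/2}$, then this ball is unstable.
\end{lem}

\noindent{\bf Proof.}
By scaling, we may take $y=0$ and $v(0)=1$. Since $-\Delta v\leq8$ in $B_1$, the mean value inequality shows that the average of $v$ over $B_1$ is at least $1-8/10$. Hence
\begin{equation}\label{low}
\int_{B_1}v^n\geq c.
\end{equation}
Suppose that the form $Q(\phi)=\int(|\nabla\phi|^2-V\phi^2)$ is nonnegative on Lipschitz functions with compact support in $B_\Lambda$. Let $\zeta_s$ be a standard cut-off function, equal to $1$ on $B_s$ and compactly supported in $B_{2s}$. Put $b=\max\{1,n-1\}<2$. In $B_\Lambda$ we have $v^2+v^b\leq CV$, and so $Q(\zeta_s)\geq0$ yields
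\begin{equation}\label{growth}
\int_{B_s}(v^2+v^b)\leq Cs\qquad\hbox{for}\ \ s\leq\Lambda/2.
\end{equation}
Let $\eta=\zeta_{\Lambda/4}$. Testing $-\Delta v\leq v^n$ with $\eta^2v$, we get
\[
Q(\eta v)\leq(1-n)\int\eta^2v^{n+1}+\int v^2|\nabla\eta|^2\leq\frac C\Lambda.
\]
For $1\leq s\leq\Lambda/8$ we have $Q(\eta v,\zeta_s)=-\int v\Delta\zeta_s-n\int v^n\zeta_s$ and $Q(\zeta_s)\leq Cs$. The Cauchy--Schwarz inequality for $Q$, H\"older's inequality and \eqref{growth} give
\[
\int_{B_1}v^n\leq\frac C{s^2}\int_{B_{2s}}v+C\sqrt{\frac s\Lambda}\leq Cs^{1-\frac2b}+C\sqrt{\frac s\Lambda}.
\]
With $s=\sqrt\Lambda$ and $\Lambda$ large, this contradicts \eqref{low}. \qed

\begin{lem}\label{lem:decay}
Fix $a>3/n$ with $(n-1)a\leq2$, which is possible since $n<3$. For each component, in its natural units, there is a set $Y$ of at most four points such that
\[
\max v\geq c,\qquad v(x)\leq C\dist(x,Y)^{-a}\ \ \hbox{in}\ \R^3.
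\]
\end{lem}

\noindent{\bf Proof.}
Rescale first so that $\max v=1$. For $v(y)>0$, let $\ell(y)=v(y)^{-1/a}\geq v(y)^{(1-n)/2}$ and $B^y=B_{\Lambda\ell(y)}(y)$. Call $y$ a peak if $v\leq2v(y)$ in $B^y$. In that case $B^y$ is unstable by Lemma \ref{lem:peak}. If $x$ is not a peak, we can move to a point of $B^x$ at which $v$ is more than twice as large. Starting from any $x$ with $v(x)>0$, finitely many such moves lead to a peak $y$ with
\begin{equation}\label{doubling}
\ell(y)\leq\ell(x),\qquad|x-y|\leq\Lambda\ell(x)\sum_{j\geq0}2^{-j/a}.
\end{equation}

Choose peaks $y_1,y_2,\dots$ successively. At each stage consider the peaks whose balls are disjoint from those already chosen, and take one at which $v$ is at least half of its supremum over them. By Lemma \ref{lem:index}, the process ends with a set $Y$ of at most four points. For any peak $y$, let $j$ be the first index such that $B^y$ meets $B^{y_j}$. Then $v(y_j)\geq v(y)/2$, and thus $|y-y_j|\leq C\ell(y)$. Together with \eqref{doubling}, this gives $\dist(x,Y)\leq C\ell(x)$, that is,
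\[
v\leq\min\{1,\,C\dist(\cdot,Y)^{-a}\}.
\]
Since $an>3$, the mass in these units is at most $C$. This means that $\max v\geq c$ in natural units, where also $\max v\leq C$. The two normalizations are therefore comparable, and the lemma follows. \qed

\medskip
The next lemma controls the tidal field exerted on a very light component.

\begin{lem}\label{lem:light}
Consider a sequence of stable stars with two components, arbitrary angular momenta, and $m\to0$. Let $\bar x$ be a maximum point of $h_2$, and $\ell=|\bar x-z_1|$. Then $\diam K_1$ is bounded, and eventually
\begin{equation}\label{tidal}
\ell^{-3}\leq C\big(\omega^2+m^{3/2}R_2^{-3}\big)\leq CmR_2^{-3}.
\end{equation}
\end{lem}

\noindent{\bf Proof.}
We have $\omega\to0$ by \eqref{upper}, and $\max h_1\geq c$ by Lemma \ref{lem:decay}. Apply Lemma \ref{lem:limit} to the whole star, with $S_k=K_1$. As $m_1\to1$, we find that $K_1-z_1$ converges to $\overline{B_{R_*}}$, and that $\rho_1(z_1+\cdot)\to\sigma_*$ uniformly. Consequently,
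\[
|\nabla U_1(x)|\geq c|x-z_1|^{-2}\qquad\hbox{for all}\ \ x\notin K_1.
\]
Indeed, for bounded $|x-z_1|$ this follows from $\nabla U_1(z_1+\cdot)\to\nabla\Theta$, and for large $|x-z_1|$ from the boundedness of $K_1-z_1$.

By \eqref{force} with $i=1$ and by \eqref{upper}, we have $\omega^2|z_1'|\leq CmR_2^{-2}$. Since $\nabla H(\bar x)=0$, it follows that
\[
c\ell^{-2}\leq|\nabla U_1(\bar x)|\leq\omega^2\ell+\omega^2|z_1'|+|\nabla U_2(\bar x)|\leq\omega^2\ell+CmR_2^{-2}.
\]
Hence either $\ell^{-3}\leq C\omega^2$ or $\ell^{-2}\leq CmR_2^{-2}$. This proves the first inequality of \eqref{tidal}, and the second follows from \eqref{upper}. \qed

\begin{prop}\label{prop:soft}
The estimate \eqref{diam} holds for $1\leq n<3$.
\end{prop}

\noindent{\bf Proof.}
Suppose that $\diam K_i/R_i\to\infty$ along a sequence of stable stars. We use the notation \eqref{natural}, with $x_0$ a maximum point of $h_i$. After passing to a subsequence, one of the following cases occurs.

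{\em Case 1: $\tilde\omega\geq c$.} We use the non-degeneracy argument for the obstacle problem \cite{Caf}. By Lemma \ref{lem:decay}, there is a fixed $L$ such that $v^n\leq\tilde\omega^2$ wherever $\dist(\cdot,Y)\geq L$. Suppose that $v(x)>0$ and that $B_s(x)$ lies in this region. By \eqref{heq}, the function $v-\tilde\omega^2|\cdot-x|^2/6$ is subharmonic in $B_s(x)\cap\{v>0\}$. It is positive at $x$ and nonpositive where $v=0$, so it is positive at some point of $\partial B_s(x)$. Thus $\tilde\omega^2s^2\leq6\max v\leq C$. The connected set $\spt v$ is therefore covered by four balls of bounded radius, and its diameter is bounded.

{\em Case 2: $\tilde\omega\to0$ and $m_i\geq c$.} Then $\omega\to0$, and $\max h_i\geq c$ by Lemma \ref{lem:decay}. Lemma \ref{lem:limit}, applied to the whole star, shows that $\diam K_i$ is bounded along a subsequence.

{\em Case 3: $\tilde\omega\to0$ and $m_i\to0$.} Now $i=2$, $R_2\geq1$, and $\ell/R_2\to\infty$ by \eqref{tidal}. For $y$ in a bounded set, the point $x_0+R_2y$ is eventually at distance at least $\ell/2$ from $K_1$. Using \eqref{tidal} again, we obtain
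\[
|\nabla^2\Psi(y)|\leq C\frac{R_2^3}{m}\big(\ell^{-3}+\omega^2\big)\leq C\big(\tilde\omega^2+m^{1/2}\big)\to0.
\]
By Lemmas \ref{lem:decay} and \ref{lem:limit}, the diameter of $\spt v$ is bounded along a subsequence.

Each case contradicts $\diam K_i/R_i\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm1}}

We return to the full range $0\leq n<3$. The heaviest component has mass at least $1/2$, bounded density and bounded diameter, so $I\geq c$. If there are two components, then \eqref{darwin} and \eqref{virial} give
\begin{equation}\label{far}
2\mu d^2\geq I\geq c\max\{1,J^2\}.
\end{equation}

\begin{lem}\label{lem:kepler}
Along any sequence of stable configurations with two components and $d\to\infty$, we have
\begin{equation}\label{kep1}
\frac d{R_1+R_2}\to\infty,\qquad\frac{|\dd'|}d\to1,\qquad4\pi\omega^2d^3\to1,\qquad c\mu\sqrt d\leq J\leq C\mu\sqrt d.
\end{equation}
If in addition $\mu d^2\to\infty$, then $\mu^2d/(4\pi J^2)\to1$.
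\end{lem}

\noindent{\bf Proof.}
The radius $R_1$ is bounded. If $R_2\to\infty$ along a subsequence, then $n>1$ and $m\to0$. In that case $d/R_2\to\infty$ by Lemma \ref{lem:light}, because $|d-\ell|\leq C_0R_2$. This proves the first assertion. Put $F(x)=x/|x|^3$. Since $z_2=m_1\dd$, the identity \eqref{force} and the estimate \eqref{diam} give
\begin{equation}\label{balance}
4\pi\mu\omega^2\dd'=\iint\rho_2(x)\rho_1(y)F(x-y)\,dxdy=\mu\big(F(\dd)+o(d^{-2})\big).
\end{equation}
The third component of \eqref{balance} shows that $|\dd'|/d\to1$, and the first two then show that $4\pi\omega^2d^3\to1$. The bounds on $J=\omega I$ follow from \eqref{darwin}. Finally, $I=\mu|\dd'|^2+O(1+\mu R_2^2)$ by \eqref{diam}. If $\mu d^2\to\infty$, then $I=(1+o(1))\mu d^2$, and so $4\pi J^2=(1+o(1))\mu^2d$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}.}
Part 1 is contained in Propositions \ref{prop:stiff} and \ref{prop:soft}. If a stable configuration is connected, then $I\leq C_0^2$ by part 1, and so $J\leq C$ by \eqref{virial}. For larger $J$ there are exactly two components by Lemma \ref{lem:two}. Along any sequence with $J\to\infty$, \eqref{far} gives $\mu d^2\to\infty$, and \eqref{kepler} follows from Lemma \ref{lem:kepler}. \qed

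\section{Uniqueness and Symmetry of Stable Binaries}

This section proves Theorem \ref{thm2} and Proposition \ref{prop3}, so we assume that $0<n<3$. Given $m$ and $J$, we introduce the Kepler distance and three dimensionless parameters for each body:
\[
d_0:=\frac{4\pi J^2}{\mu^2},\qquad s_i:=\frac{R_i}{d_0},\qquad\kappa_i:=\frac{m_is_i^2}{\mu},\qquad\va_i:=\frac{s_i^3}{m_i}.
\]
By \eqref{Ri}, we have $\kappa_1\leq C(m^{3/4}/J)^4$ and $\va_2\leq C\big(m^{\frac{9-4n}{9-3n}}/J\big)^6$. In addition, $s_i^2\leq\kappa_i$, $\va_1\leq2s_1^3$, $s_2^3\leq\va_2$ and $\kappa_2\leq2s_2^2$. Consequently,
\begin{equation}\label{small}
s_i,\ \kappa_i,\ \va_i\to0\quad(i=1,2)\qquad\hbox{as}\ \ Jm^{-\alpha}\to\infty.
\end{equation}
A binary will be described by the variables $\sigma_1,\sigma_2,p,q$, where
\begin{equation}\label{vars}
\sigma_i(y):=\frac{R_i^3}{m_i}\rho_i(z_i+R_iy),\qquad p:=\frac{\dd}{d_0},\qquad q:=\omega\sqrt{4\pi d_0^3}.
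\end{equation}
Each $\sigma_i$ has unit mass and centre of mass $0$, and
\begin{equation}\label{inertia}
I=\mu d_0^2\Big(|p'|^2+\sum_{i=1}^2\kappa_i\int|y'|^2\sigma_i\,dy\Big).
\end{equation}
We fix the ball $B:=B_{R_*+2}(0)$. Since $\dd'\neq0$ by \eqref{darwin}, a rotation about the $x_3$-axis brings every stable binary into the position
\begin{equation}\label{position}
p=(p_1,0,p_3),\qquad p_1>0.
\end{equation}
When $m=1/2$, either component may be labelled as the first.

\begin{prop}\label{prop:unique}
If $Jm^{-\alpha}$ is large enough, then there is at most one stable star with components of masses $1-m$ and $m$ which satisfies \eqref{position}. Its components are convex bodies with $C^2$ boundaries.
\end{prop}

\noindent{\bf Proof.}
It suffices to consider a sequence with $Jm^{-\alpha}\to\infty$, and two such stars $\rho$ and $\hat\rho$ for each member of the sequence. Quantities belonging to $\hat\rho$ carry a hat. We proceed in three steps.

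\vskip 0.05truein
{\em Step 1. We have $(p,q)\to(e_1,1)$, and both components converge to the Lane--Emden star.}

Every subsequence has a further subsequence along which $m\to0$ or $J\to\infty$, so $d\to\infty$ by \eqref{far}. Then \eqref{kep1} gives $\mu d^2\geq cJ^4/\mu^3\to\infty$, and Lemma \ref{lem:kepler} yields $(p,q)\to(e_1,1)$.

Let $v_i$ and $\Psi_i$ be given by \eqref{natural} with $x_0=z_i$, so that $\sigma_i=v_i^n$. By \eqref{diam}, $\sigma_i$ is supported in a fixed ball, and hence $\max v_i\geq c$. For $\{i,j\}=\{1,2\}$ and $y^i$ in a bounded subset of $\R^3$, differentiation gives
\begin{equation}\label{hess}
\nabla^2\Psi_i(y^i)=\frac{\va_i}{4\pi}\Big[q^2\,{\rm diag}(1,1,0)-m_j\int\nabla F(p+s_2y^2-s_1y^1)\sigma_j(y^j)\,dy^j\Big].
\end{equation}
This tends to zero by \eqref{small}, so Lemma \ref{lem:limit} applies. Any limit has unit mass and centre $0$. Therefore
\begin{equation}\label{profile}
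u_i:=U_{\sigma_i}+\Psi_i\to\Theta\ \ \hbox{in}\ C^2(\overline B),\qquad\sigma_i=(u_i)_+^n\one_B,
\end{equation}
and the components are eventually convex with $C^2$ boundaries. The same holds for $\hat\rho$.

\vskip 0.05truein
{\em Step 2. With $\delta:=\sum_i\|\sigma_i-\hat\sigma_i\|_{L^1}$, we have $|p-\hat p|+|q-\hat q|\leq C\delta$.}

In the variables \eqref{vars}, the Pohozaev identity \eqref{balance} and the relation $\omega I=J$ read
\begin{equation}\label{orbit}
\begin{aligned}
q^2p'-F(p)&=\iint\big[F(p+s_2y^2-s_1y^1)-F(p)\big]\sigma_1(y^1)\sigma_2(y^2)\,dy^1dy^2,\\
q|p'|^2-1&=-q\sum_{i=1}^2\kappa_i\int|y'|^2\sigma_i\,dy.
\end{aligned}
\end{equation}
We keep the first and third components of the vector equation, together with the scalar equation. At $(p_1,p_3,q)=(1,0,1)$, the Jacobian matrix of their left hand sides is
\[
\begin{pmatrix}3&0&2\\0&-1&0\\2&0&1\end{pmatrix},
\]
which has determinant $1$. By \eqref{small}, the right hand sides for $\rho$ and $\hat\rho$ differ by $o(1)\big(|p-\hat p|+|q-\hat q|+\delta\big)$. Subtracting the two systems proves Step 2.

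\vskip 0.05truein
{\em Step 3. The two stars eventually coincide.}

By \eqref{hess} and Step 2, $\|\nabla^2(\Psi_i-\hat\Psi_i)\|_{L^\infty(B)}\leq C\va_i\delta$. In view of \eqref{profile}, Lemma \ref{lemA2} gives $\delta\leq C(\va_1+\va_2)\delta$. Hence $\delta=0$, and then $p=\hat p$ by Step 2. Since $z_1=-m_2\dd$ and $z_2=m_1\dd$, we conclude that $\rho=\hat\rho$. \qed

\medskip
For existence we use constrained minimization, as in \cite{McC,Chen}. The constraint is placed on the natural scale of each body, which makes the argument uniform in $m$.

\begin{prop}\label{prop:exist}
If $Jm^{-\alpha}$ is large enough, then there is a stable star with components of masses $1-m$ and $m$.
\end{prop}

\noindent{\bf Proof.}
We again argue along a sequence with $Jm^{-\alpha}\to\infty$, and we may pass to subsequences. Let $\mathcal S$ be the set of $\sigma\in\mathcal R$ supported in $\overline B$ with centre of mass $0$. Let $\mathcal N$ be the closed $\frac12$-neighbourhood of the circle $\mathcal C=\{|p|=1,\ p_3=0\}$. Each $(\sigma_1,\sigma_2,p)\in\mathcal S^2\times\mathcal N$ defines through \eqref{vars} a density $\rho=\rho_1+\rho_2$ with centre of mass $0$, whose two parts lie in disjoint balls. By \eqref{inertia},
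\[
E_J(\rho)=\sum_{i=1}^2\frac{m_i^2}{R_i}E_0(\sigma_i)+\frac\mu{4\pi d_0}\,\mathcal G,
\]
where
\[
\mathcal G:=\frac12\Big(|p'|^2+\sum_{i=1}^2\kappa_i\int|y'|^2\sigma_i\Big)^{-1}-\iint\frac{\sigma_1(y^1)\sigma_2(y^2)}{|p+s_2y^2-s_1y^1|}\,dy^1dy^2.
\]
On $\mathcal S$ we have $D(\sigma)\leq C\int\sigma^{4/3}$, so $E_0$ is coercive in $L^\gamma(B)$. The terms $D$ and $\mathcal G$ are weakly sequentially continuous. Hence $E_J$ has a minimizer $(\sigma_1,\sigma_2,p)$ in $\mathcal S^2\times\mathcal N$. We show that it does not touch the constraints on $p$ and on the supports.

By \eqref{small}, $\mathcal G$ converges uniformly to $\frac12|p'|^{-2}-|p|^{-1}$, which attains its minimum exactly on $\mathcal C$. Varying $p$ alone, we see that $\dist(p,\mathcal C)\to0$.

Next, expand the kernel in $\mathcal G$ to first order in $s_iy^i$. The moments of $\sigma_i$ of order zero and one are fixed, so replacing $\sigma_i$ by $\sigma_*$ changes $\mathcal G$ by $O(s_i^2+\kappa_i)=O(\kappa_i)$. Therefore
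\[
E_0(\sigma_i)-E_0(\sigma_*)\leq C\frac{R_i}{m_i^2}\frac\mu{d_0}\kappa_i=C\va_i\to0.
\]
Every weak limit of $\sigma_i$ in $L^\gamma$ is thus a centred minimizer of $E_0$, and so equals $\sigma_*$. The $L^\gamma$ norms converge as well. Hence $\sigma_i\to\sigma_*$ strongly in $L^\gamma$, and we may assume that $\sigma_i$ and $U_{\sigma_i}$ converge almost everywhere.

Perturbations supported where $\sigma_i$ is bounded away from zero can change the four constrained moments arbitrarily. The multiplier rule therefore applies, and by the same expansion it gives
\[
\sigma_i^{1/n}=(U_{\sigma_i}+\psi_i+A_i)_+\quad\hbox{a.e. in}\ \ B,
\]
where $A_i$ is affine and $\|\psi_i\|_{L^\infty(B)}\leq C\va_i$. Passing to the limit almost everywhere in $B_{R_*}$, we see that $A_i$ tends to the constant $\Theta-U_{\sigma_*}$. Since $A_i$ is affine, this convergence is uniform on $B$. As $U_{\sigma_i}$ is bounded in $L^{12}$, the density $\sigma_i$ is bounded in $L^4$, and so it converges in $L^2$. Thus $U_{\sigma_i}+\psi_i+A_i\to\Theta$ uniformly on $B$, and eventually $\spt\sigma_i\subset B_{R_*+1}$.

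Fix such a minimizer $\rho$. If $W_\infty(\rho,\tilde\rho)\leq\delta$ and $\delta$ is small, then $\tilde\rho$ splits into two parts of masses $m_i$. Their centres lie within $\delta$ of $z_i$, and their supports within $\delta$ of $\spt\rho_i$. A translate of $\tilde\rho$ then comes from an element of $\mathcal S^2\times\mathcal N$, so $E_J(\tilde\rho)\geq E_J(\rho)$. Hence $\rho$ is a stable star, and by Lemma \ref{lem:two} its components are $\spt\rho_1$ and $\spt\rho_2$. \qed

\subsection{Proofs of Theorem \ref{thm2} and Proposition \ref{prop3}}

\noindent{\bf Proof of Theorem \ref{thm2}.}
1. Suppose that there is a sequence of stable binaries with $Jm^{-\alpha}\to0$. We first show that $d\to\infty$ along a subsequence. If $m\to0$, this follows from \eqref{far}. If $m\geq c$, then $J\to0$ and $\omega=J/I\to0$. Also $\max h_1\geq c$ by \eqref{diam}. Applying Lemma \ref{lem:limit} to the whole star, we see that $h_1+h_2$ and $h_1$ have the same local limit around $z_1$. Thus $\rho_2(z_1+\cdot)\to0$ locally uniformly. Since $K_2$ has bounded diameter and mass at least $c$, we again get $d\to\infty$.

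Lemma \ref{lem:kepler} now gives $J\geq cm\sqrt d$. By \eqref{far}, \eqref{kep1} and \eqref{upper},
\[
d\geq cm^{-1/2},\qquad d^3\geq c\omega^{-2}\geq cm^{-\frac{2n}{3-n}}.
\]
Therefore $J\geq c\max\{m^{3/4},m^{\frac{9-4n}{9-3n}}\}=cm^\alpha$, a contradiction.

2. Existence, uniqueness and convexity follow from Propositions \ref{prop:unique} and \ref{prop:exist}. The reflections $x_2\mapsto-x_2$ and $x_3\mapsto-x_3$ preserve stability, the masses and the condition \eqref{position}. When $m=1/2$, so does the reflection $x_1\mapsto-x_1$, followed by an exchange of the labels. By Proposition \ref{prop:unique}, the star is invariant under these reflections. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{prop3}.}
The number $\alpha$ has the sign of $\gamma-13/9$. If $\alpha\geq0$ and $J\geq\max\{J_0,C_1\}$, then every stable star is a binary by Theorem \ref{thm1}, and part 2 of Theorem \ref{thm2} applies to every $m\in(0,1/2]$. This gives the bijection. For fixed $J>0$ and $m\to0$, we have $Jm^{-\alpha}\to\infty$ if $\alpha>0$, and $Jm^{-\alpha}\to0$ if $\alpha<0$. The last assertion thus follows from Theorem \ref{thm2}. \qed

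\appendix
\section{Appendix}

We prove here the two auxiliary results quoted above. The first says that moving a small amount of mass within one component is a small perturbation in $W_\infty$.

\begin{lem}\label{lemA1}
Let $0\leq\rho\in L^1(\R^3)$ have compact connected support $K\neq\emptyset$, let $\delta>0$, and put $N=\{\dist(\cdot,K)<\delta/4\}$. There is $\delta'>0$ such that $W_\infty(\rho,\tilde\rho)\leq\delta$ for every $\tilde\rho\geq0$ which has the same mass as $\rho$, vanishes outside $N$, and satisfies $\|\tilde\rho-\rho\|_{L^1}\leq\delta'$.
\end{lem}

\noindent{\bf Proof.}
Let $\delta':=\min_{x\in K}\int_{B_{\delta/4}(x)}\rho>0$. By Strassen's theorem \cite{Str}, $W_\infty(\rho,\tilde\rho)\leq\delta$ holds if $\int_A\tilde\rho\leq\int_{A^\delta}\rho$ for all closed sets $A$, where $A^\delta=\{\dist(\cdot,A)\leq\delta\}$. We may assume that $\emptyset\neq A\subset\overline N$. The inequality is trivial if $K\subset A^\delta$. Otherwise $\dist(\cdot,A)$ takes on $K$ a value at most $\delta/4$ and a value greater than $\delta$. By connectedness, it equals $\delta/2$ at some $x\in K$. Then $B_{\delta/4}(x)\subset A^\delta\setminus A$, and so $\int_{A^\delta}\rho\geq\int_A\rho+\delta'\geq\int_A\tilde\rho$. \qed

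\medskip
The second result rests on the non-degeneracy of the Lane--Emden star. This property is well known (cf. \cite{JM,SW1,JS}), and we give a proof which covers all $0<n<3$.

\begin{lem}\label{lemA2}
Let $0<n<3$ and $B=B_{R_*+2}(0)$. There are $\va,C>0$ with the following property. Suppose that $u,\hat u\in C^2(\overline B)$ lie within $\va$ of $\Theta$ in $C^1(\overline B)$, and that $\sigma=u_+^n\one_B$ and $\hat\sigma=\hat u_+^n\one_B$ have unit mass and centre of mass $0$. Then $\Psi=u-U_\sigma$ and $\hat\Psi=\hat u-U_{\hat\sigma}$ satisfy
\[
\|\sigma-\hat\sigma\|_{L^1}+\|u-\hat u\|_{L^\infty(B)}\leq C\|\nabla^2(\Psi-\hat\Psi)\|_{L^\infty(B)}.
\]
\end{lem}

\noindent{\bf Proof.}
We interpret $t_+^{n-1}$ as $0$ for $t\leq0$. In $B$ we have $\sigma-\hat\sigma=W(u-\hat u)$, where
\[
W:=\int_0^1n(u_t)_+^{n-1}dt,\qquad u_t:=tu+(1-t)\hat u.
\]
In the shell $\Sigma_\tau=\{||y|-R_*|<\tau\}$, we have $\partial_ru_t\leq-c$ for small $\tau$ and $\va$. The integral of $W$ along any radial segment of $\Sigma_\tau$ is therefore at most $C(\tau+\va)^n$. Outside $\Sigma_\tau$, $W$ converges uniformly to $V_*:=n\Theta_+^{n-1}$ as $\va\to0$. Extending $W$ by zero, we conclude that
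\begin{equation}\label{Wb}
\int_{B_s(y)}W\leq Cs^2\ \ \hbox{for all}\ y\ \hbox{and}\ s,\qquad W\to V_*\ \ \hbox{in}\ L^1\ \ \hbox{as}\ \va\to0.
\end{equation}
In particular, it suffices to estimate $\|u-\hat u\|_{L^\infty(B)}$.

If the estimate fails, then along a sequence with $\va\to0$ the normalized differences $\eta_k=(u-\hat u)/\|u-\hat u\|_{L^\infty(B)}$ satisfy
\[
\eta_k=U_{W_k\eta_k}+A_k+o(1)\quad\hbox{uniformly in}\ \ B,
\]
with affine functions $A_k$. By \eqref{Wb}, the potentials $U_{W_k\eta_k}$ are bounded and equicontinuous, and so the $A_k$ are bounded. A subsequence of $\eta_k$ thus converges uniformly to some $\eta\not\equiv0$ with
\begin{equation}\label{kernel}
\eta=U_{V_*\eta}+a+b\cdot y,\qquad\int V_*\eta\,dy=0,\qquad\int yV_*\eta\,dy=0.
\end{equation}
Multiply the equation by $\partial_j\sigma_*=V_*\partial_j\Theta\in L^1$ and integrate. Since $U_{\partial_j\sigma_*}=\partial_j\Theta$, we obtain $b_j=0$. We now expand $\eta$ in spherical harmonics.

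The spherical mean of $\eta$ is a regular radial solution of $-\Delta Z=V_*Z$ in $B_{R_*}$. It is therefore a multiple of $Z=2\Theta+(n-1)y\cdot\nabla\Theta$ there. Since $\int V_*Z=2n-3(n-1)=3-n\neq0$, the first constraint in \eqref{kernel} makes this multiple zero.

A coefficient $f(r)$ of degree $l\geq1$ satisfies
\[
f(r)=\int_0^{R_*}k_l(r,s)V_*(s)f(s)s^2ds,\qquad k_l(r,s):=\frac1{2l+1}\frac{\min\{r,s\}^l}{\max\{r,s\}^{l+1}}.
\]
The positive function $w=-\Theta'$ solves this equation for $l=1$. Take absolute values in the equation for $f$, multiply by $V_*wr^2$, and integrate over $(0,R_*)$. If $l\geq2$, then $k_l\leq\frac35k_1$ gives $\int V_*w|f|r^2dr\leq\frac35\int V_*w|f|r^2dr$, so $V_*f=0$. If $l=1$, then the two integrated sides are equal, which forces $f$ not to change sign in $(0,R_*)$. The last constraint in \eqref{kernel} says that $\int V_*fr^3dr=0$, so again $V_*f=0$.

Hence $V_*\eta=0$. By \eqref{kernel}, $\eta$ equals the constant $a$, and then $a=0$. This contradicts $\eta\not\equiv0$. \qed

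\end{document}
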